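\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exe}{Example}

\title{An averaging proof of the isoperimetric upper bound for the first discrete Steklov eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perrin bounded the first non-zero Steklov eigenvalue of a finite graph included in a Cayley graph of polynomial growth, in terms of the numbers of vertices and of boundary vertices. We give a short proof of this theorem. It consists of writing the variational inequality for a tent function and summing over the centre of the tent. No covering lemma is needed, and small boundaries require no separate treatment. The constant is explicit, and for groups of linear growth the same computation improves the bound from $|B|^{-1}$ to the optimal order $|B|^{-2}$, where $B$ is the boundary.
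\end{abstract}

\section{Introduction}

The Steklov eigenvalues of a compact Riemannian manifold with boundary are the numbers $\sigma$ for which some non-zero harmonic function $u$ satisfies $\partial u/\partial n=\sigma u$ along the boundary. Upper bounds for them in terms of volume and boundary volume go back to Weinstock \cite{We} for planar domains and to Brock \cite{Br} for domains in $\mathbb{R}^n$. Colbois, El Soufi and Girouard \cite{CEG} obtained such bounds in more general ambient manifolds. We refer to \cite{CGGS} for a survey.

This article concerns the corresponding problem on graphs, introduced in \cite{HHW,HM}. Han and Hua \cite{HH} bounded the first non-zero eigenvalue for subgraphs of $\mathbb{Z}^n$ by comparison with Euclidean domains. Perrin \cite{Pe} treated all Cayley graphs of polynomial growth by working directly on the graph. Tschanz \cite{Ts} then estimated the higher eigenvalues of induced subgraphs, by constructing a manifold from the Cayley graph and applying \cite{CEG}. For recent bounds under topological hypotheses, such as bounded genus, see \cite{KS,ZZ}.

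\begin{definition}
A \emph{graph with boundary} $(\Gamma',B)$ consists of a finite connected simple graph $\Gamma'=(V',E')$ and a non-empty set $B\subset V'$ of pairwise non-adjacent vertices. It is \emph{included} in a graph $\Gamma=(V,E)$ when $V'\subset V$ and $E'\subset E$.
\end{definition}

\begin{definition}
A number $\sigma$ is a \emph{Steklov eigenvalue} of $(\Gamma',B)$ if some non-zero $u:V'\to\mathbb{R}$ satisfies
\[
\sum_{y:\,\{x,y\}\in E'}\bigl(u(x)-u(y)\bigr)=
\begin{cases}
0&\text{for }x\in V'\setminus B,\\
\sigma u(x)&\text{for }x\in B.
\end{cases}
\]
With multiplicity, the eigenvalues are $0=\sigma_0<\sigma_1\le\dots\le\sigma_{|B|-1}$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Pe}.

\begin{theorem}[Perrin]\label{thm}
To each Cayley graph $\Gamma$ with polynomial growth of order $D$ corresponds a constant $C=C(\Gamma)$ with the following property. Every graph with boundary $(\Gamma'=(V',E'),B)$ included in $\Gamma$, with $|B|\ge2$, satisfies
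\[
\sigma_1(\Gamma',B)\le\frac{C}{|B|}\quad\text{if }D\le2,
\qquad
\sigma_1(\Gamma',B)\le\frac{C\,|V'|^{\frac{D-2}{D}}}{|B|}\quad\text{if }D\ge2.
\]
\end{theorem}

The theorem applies in particular to the graphs \emph{induced} by finite connected sets $\Omega\subset V$. The boundary of such a graph is the set $\delta\Omega$ of vertices outside $\Omega$ that have a neighbour in $\Omega$. Its vertex set is $\bar\Omega=\Omega\cup\delta\Omega$, and its edges are the edges of $\Gamma$ that meet $\Omega$. Writing $\sigma_1(\Omega)$ for its first non-zero eigenvalue, one recovers the two corollaries of \cite{Pe}.

\begin{cor}[Perrin]\label{cor}
If $D\ge2$, there is $C'=C'(\Gamma)$ such that every finite connected $\Omega\subset V$ with $|\delta\Omega|\ge 2$ satisfies
\[
\sigma_1(\Omega)\le C'\,|\delta\Omega|^{-\frac1{D-1}}
\qquad\text{and}\qquad
\sigma_1(\Omega)\le C'\,|\bar\Omega|^{-\frac1D}.
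\]
\end{cor}

The proof in \cite{Pe} first establishes a covering lemma by means of maximal separated sets, and disposes of the boundaries that are small compared with the covering number. It then uses that number to locate two distant regions, each carrying a fixed fraction of $B$, and builds a test function on each. We do not look for such regions. We take the least radius $r$ at which a ball can contain a majority of $B$. Then \emph{every} tent function of radius $r$ vanishes on at least half of $B$, and so gives an inequality for $\sigma_1$ on its own. The theorem follows by adding up these inequalities.

The use of a critical radius and of cut-off functions of the distance is taken from \cite{Pe}, which follows \cite{CEG}; see also Korevaar \cite{Ko} and Colbois and Savo \cite{CS}. Testing with a function that vanishes on half of the mass is familiar from proofs of Cheeger's inequality. Averaging is also a classical device: Kr\"oger \cite{Kr} averages over test functions to bound Neumann eigenvalues, and Coulhon and Saloff-Coste \cite{CSC} average over translations in a ball to prove their isoperimetric inequality. Our contribution is to combine these ideas so that one double sum replaces the covering and separation arguments.

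\section{Cayley graphs of polynomial growth}

Let $G$ be an infinite group with a finite generating set $S=S^{-1}$ not containing the identity. Its Cayley graph $\Gamma=(V,E)$ has vertex set $G$ and edges $\{x,xs\}$, $s\in S$, so every vertex has degree $|S|$. Distances $d(x,y)$ and closed balls $B(z,t)=\{x\in V:d(z,x)\le t\}$, for real $t\ge0$, are always taken in $\Gamma$. Left translations are isometries, so $\beta(t):=|B(z,t)|$ does not depend on $z$.

Polynomial growth of order $D\in\{1,2,\dots\}$ means that, for some $C_0\ge1$ and all integers $r\ge1$,
\begin{equation}\label{growth}
C_0^{-1}r^D\le\beta(r)\le C_0r^D .
\end{equation}
For all integers $r\ge1$ we then have
\begin{equation}\label{ratio}
\beta(2r)\le 6^DC_0^2\,\beta(r/2).
\end{equation}
Indeed, $\lfloor r/2\rfloor\ge r/3$ when $r\ge2$, and $\beta(1/2)=1$ when $r=1$.

\section{Upper bound for $\sigma_1$ by averaging}

For a real function $f$ defined on $V'$, let $\bar f$ be its mean over $B$, and put $q(f)=\sum_{\{x,y\}\in E'}(f(x)-f(y))^2$. The only property of $\sigma_1$ that we need is the usual variational inequality
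\begin{equation}\label{var}
\sigma_1\sum_{x\in B}\bigl(f(x)-\bar f\,\bigr)^2\le q(f).
\end{equation}
It holds because the Steklov eigenvalues are those of the Dirichlet-to-Neumann operator, a symmetric operator on $\mathbb{R}^B$ whose kernel consists of the constants and whose quadratic form is $\varphi\mapsto\min\{q(f):f|_B=\varphi\}$; see \cite{HHW}.

\subsection{Proof of Theorem \ref{thm}}

\begin{proof}
Let $r$ be the least integer such that some ball $B(o,r)$, $o\in V$, contains more than half of $B$. Since $|B|\ge2$, we have $r\ge1$. Put $n=\min\{\beta(r),|V'|\}$, and for each $z\in V$ consider the tent function
\[
f_z(x)=\max\{r-d(z,x),\,0\}.
\]

This function vanishes outside $B(z,r-1)$, which contains at most half of $B$ by the minimality of $r$. The Cauchy--Schwarz inequality therefore gives $(\sum_Bf_z)^2\le\frac{|B|}2\sum_Bf_z^2$, so that
\[
\sum_B\bigl(f_z-\bar f_z\bigr)^2=\sum_Bf_z^2-\frac1{|B|}\Bigl(\sum_Bf_z\Bigr)^2\ge\frac12\sum_Bf_z^2 .
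\]
Moreover, $f_z$ changes by at most $1$ along each edge and is non-zero on at most $n$ vertices of $V'$, so $q(f_z)\le|S|\,n$. By \eqref{var},
\begin{equation}\label{each}
\sigma_1\sum_{x\in B}f_z(x)^2\le2|S|\,n\qquad\text{for every }z\in V.
\end{equation}

Now sum \eqref{each} over $z\in B(o,2r)$. More than $|B|/2$ vertices $x\in B$ lie in $B(o,r)$. For each of them, all $\beta(r/2)$ centres $z\in B(x,r/2)$ lie in $B(o,2r)$ and satisfy $f_z(x)\ge r/2$. Hence
\[
\sigma_1\cdot\frac{|B|}2\cdot\beta(r/2)\cdot\frac{r^2}4\le2|S|\,n\,\beta(2r).
\]
By \eqref{growth} we have $n\le C_0r^D$, that is, $r^{-2}\le(C_0/n)^{2/D}$. Together with \eqref{ratio}, this gives
\begin{equation}\label{final}
\sigma_1\le C\,\frac{n^{\frac{D-2}D}}{|B|},\qquad C=16\cdot6^D\,C_0^{2+2/D}\,|S|.
\end{equation}
The theorem follows from $n\ge1$ if $D\le2$, and from $n\le|V'|$ if $D\ge2$.
\end{proof}

\begin{remark}
The tent centred at $o$ would not suffice. If $B$ consists of two vertices at even distance and $o$ is a midpoint, then $f_o$ vanishes on all of $B$.
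\end{remark}

\begin{remark}
Both $\beta(r)$ and $|V'|$ exceed $|B|/2$, so $n>|B|/2$. For $D=1$, inequality \eqref{final} thus gives $\sigma_1\le2C/|B|^2$, which is stronger than Theorem \ref{thm}. The next example shows that the exponent $2$ cannot be increased in general.
\end{remark}

\begin{exe}
Take $G=\mathbb{Z}$, $S=\{\pm1,\pm2\}$ and $m\ge2$. Let $\Gamma'$ be the path $0,2,\dots,2m-2$ with a leaf $2i+1$ attached to each vertex $2i$, and let $B$ be the set of these $m$ leaves. Any $x,y\in B$ are joined by a path of at most $m+1$ edges, so $(u(x)-u(y))^2\le(m+1)q(u)$ for every $u$. An eigenfunction $u$ for $\sigma_1$ has $\bar u=0$ and $q(u)=\sigma_1\sum_Bu^2$, whence
\[
\sum_Bu^2=\frac1m\sum_{\{x,y\}\subset B}\bigl(u(x)-u(y)\bigr)^2\le\frac{m^2-1}2\,\sigma_1\sum_Bu^2 .
\]
Thus $\sigma_1\ge2/|B|^2$.
\end{exe}

\subsection{Application to induced subgraphs}

For completeness we recall how the corollary is deduced in \cite{Pe}. The isoperimetric inequality of Coulhon and Saloff-Coste \cite[Th\'eor\`eme 1]{CSC} implies that, under \eqref{growth}, there is $C_1=C_1(\Gamma)$ with $|\Omega|^{(D-1)/D}\le C_1|\delta\Omega|$ for every finite non-empty $\Omega\subset V$. It is used only here.

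\begin{proof}[Proof of Corollary \ref{cor}]
Set $C_2=C_1+1$. Then
\[
|\bar\Omega|^{\frac{D-1}D}\le|\Omega|^{\frac{D-1}D}+|\delta\Omega|\le C_2|\delta\Omega|,
\]
while Theorem \ref{thm} gives $\sigma_1(\Omega)\le C|\bar\Omega|^{(D-2)/D}/|\delta\Omega|$. Eliminating first $|\bar\Omega|$ and then $|\delta\Omega|$ between these two inequalities, we obtain
\[
\sigma_1(\Omega)\le C\,C_2^{\frac{D-2}{D-1}}\,|\delta\Omega|^{-\frac1{D-1}}
\qquad\text{and}\qquad
\sigma_1(\Omega)\le C\,C_2\,|\bar\Omega|^{-\frac1D}.\qedhere
\]
\end{proof}

\end{document}
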